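\documentclass{amsart}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\title[Global Stability]{On Global Stability for Burgers' Original Model of Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper studies the large time behavior of the model of turbulent channel flow introduced by Burgers in 1939, in which a viscous Burgers equation is coupled to an ordinary differential equation for the mean flow. The main result is that at every Reynolds number every solution converges to a time independent solution. The model therefore has no periodic or chaotic motions, although the dimension of its attractor is known to grow without bound with the Reynolds number. We also show that when the laminar flow is unstable, an open dense set of initial data is attracted to the two states which have a single boundary layer. The proof combines a weighted entropy identity with comparison to a two dimensional system of Riccati type.
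\end{abstract}

\maketitle

\section{Introduction.}

In this paper we determine the large time behavior of solutions to the system proposed by Burgers \cite{b1,b2} as a model of flow in a channel under a constant pressure drop. The unknowns are the velocity $U(t)$ of the mean flow and the velocity $v(x,t)$ of a secondary motion across the channel. In dimensionless variables they satisfy
\begin{align}
\frac{dU}{dt} &= R-U-\int_0^1 v(x,t)^2\,dx, \label{A1}\\
v_t+2vv_x &= v_{xx}+U(t)v, \quad 0<x<1, \qquad v(0,t)=v(1,t)=0. \label{B1}
\end{align}
For a channel of unit width with pressure drop $P$ and viscosity $\nu$ one has $R=P/\nu^2>0$, which is the Reynolds number of the laminar flow. The term $Uv$ carries energy from the mean flow to the secondary motion, and the integral in (\ref{A1}) plays the part of the Reynolds stress. The equation which now bears Burgers' name arose as a simplification of this system.

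We take initial data in $X=\R\times H^1_0(0,1)$. Solutions exist globally, are unique, and remain bounded in $X$; see \cite{d,e,gk}. The odd $2$-periodic extension of $v$ satisfies the differential equation in (\ref{B1}) on the circle $\R/2\Z$, and we shall often identify $v$ with this extension. By parabolic regularity all derivatives of a solution are bounded for $t\ge1$.

The laminar flow $(U,v)=(R,0)$ is a time independent solution, which becomes unstable as $R$ passes $\pi^2$. For each integer $k\ge1$ with $k^2\pi^2<R$ there are two further time independent solutions $(U_k,v_k^\pm)$, whose construction we recall in $\S2$. The function $v_k^\pm$ vanishes exactly at the multiples of $1/k$, and has the sign $\pm$ on $(0,1/k)$. Burgers regarded these as the turbulent states of the model.

The stability of the laminar flow was studied by Horgan and Olmstead \cite{ho} and by D{\l}otko \cite{d}. Eden \cite{e} showed that the system has a finite dimensional attractor, with dimension growing like $\sqrt R$. Inertial manifolds were investigated by Ishimura and Ohnishi \cite{io}; see also the survey \cite{z}. These results do not decide whether the motion on the attractor can be turbulent in the dynamical sense, or even whether it can be periodic.

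More is known for two simplifications of the system. If $U$ is held constant then (\ref{B1}) is a scalar autonomous parabolic equation, and its solutions converge by the theorem of Zelenyak \cite{ze}; its attractor is studied in \cite{hw}. Equations in which $U$ is an instantaneous function of $\int v^2$ were considered by Deng, Kwong and Levine \cite{dkl}. In the full system the secondary motion acts on its own growth rate through a negative feedback with a time lag. This is a standard mechanism for producing oscillations, and it destroys both the comparison principle and Zelenyak's Lyapunov function. Our main result is that oscillations nevertheless do not occur.

\begin{theorem}\label{T1}
Let $R>0$ and let $(U,v)$ be the solution to (\ref{A1}), (\ref{B1}) with arbitrary initial data in $X$. Then as $t\to\infty$ it converges in $\R\times C^1[0,1]$, either to $(R,0)$ or to one of the solutions $(U_k,v_k^\pm)$ with $k^2\pi^2<R$.
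\end{theorem}

In particular every periodic, quasi-periodic or recurrent solution is time independent. Our second result identifies the limit for typical initial data.

\begin{theorem}\label{T2}
Assume $R>\pi^2$. If $\pm v(\cdot,0)$ is non-negative and not identically zero, then the solution converges to $(U_1,v_1^\pm)$. The initial data for which the solution converges to one of the two states $(U_1,v_1^\pm)$ form an open dense subset of $X$.
\end{theorem}

We prove Theorems \ref{T1} and \ref{T2} in $\S5$. There we use the zero number and reflection method of Chen and Matano \cite{cm} to show that at large time the secondary motion consists of $k$ congruent cells, for some $k$. After rescaling, the motion in one cell is a positive solution of (\ref{B1}) coupled to the equation
\be \label{C1}
\frac{dU}{dt}=\ve\,[\,p-U-E(t)\,], \qquad E(t)=\int_0^1v(x,t)^2\,dx,
\ee
where $\ve=1/k^2$ and $p=R/k^2$. We shall call a solution of (\ref{B1}) \emph{admissible} if it is defined for all $t\in\R$, if $U$, $v$ and the derivatives of $v$ are bounded, and if $v(x,t)\ge\delta\sin\pi x$ on $[0,1]\times\R$ for some $\delta>0$. Limits of time translates of an admissible solution are again admissible. Most of the paper is devoted to the following Liouville theorem.

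\begin{theorem}\label{T3}
Assume $0<\ve\le1$ and $p>\pi^2$. Then (\ref{B1}), (\ref{C1}) has exactly one admissible solution, and it is time independent.
\end{theorem}

The proof uses different methods for large and small $p$. In $\S3$ we observe that a linear profile $v=h(t)x$ solves the differential equation in (\ref{B1}) when $h$ satisfies a Riccati equation. For such profiles the system becomes two dimensional. By regarding the full system as a perturbation of this one we prove Theorem \ref{T3} for $p\ge36$. The last step is a small gain argument of the kind familiar for monotone systems with negative feedback \cite{as}. In $\S4$ we construct a Lyapunov function for $p\le36$. It is based on an identity proved in $\S2$, which is a weighted form of the Picone identity used for sublinear equations by D\'iaz and Sa\'a \cite{ds}. The weight is needed to control the convection term.

\section{The Time Independent Solutions}

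We first consider (\ref{B1}) with $U=2h$ constant. Suppose that
\be \label{A2}
v''=2vv'-2hv, \qquad v>0 \ \text{ on } (0,1), \qquad v(0)=v(1)=0 .
\ee
Then $\int v'^2=2h\int v^2$, so $h>0$. The function $\rho=1-v'/h$ satisfies $\rho'=2v\rho$ and equals $1$ at the maximum of $v$. Hence it is positive and increasing. Setting $\ell=\log\rho$ we have
\be \label{B2}
\ell'=2v, \qquad \ell''=2h(1-e^\ell), \qquad v^2/h+e^\ell-1-\ell=H
\ee
for a constant $H>0$. Thus $\ell$ performs half an oscillation in the Toda potential. Conversely each $H>0$ yields exactly one pair $(h,v)$ satisfying (\ref{A2}), and
\be \label{C2}
2h=\tau(H)^2, \qquad \int_0^1v^2\,dx=\frac{\tau(H)I(H)}{4}.
\ee
Here $\tau$ and $I$ are the integrals with respect to $\ell$ of the powers $-1/2$ and $1/2$ of $2(H+1+\ell-e^\ell)$, taken over the interval on which this expression is positive.

To estimate these integrals we pair the two branches of the potential, as is usual for the period of the Lotka-Volterra system \cite{w}. For $\eta>0$ let $\ell_-<0<\ell_+$ be the roots of $e^\ell-1-\ell=\eta$, and put
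\[
\alpha=\frac1{1-e^{\ell_-}},\qquad \beta=\frac1{e^{\ell_+}-1},\qquad f(\eta)=(\alpha+\beta)\sqrt{\eta/2}.
\]
Since $d(\ell_+-\ell_-)/d\eta=\alpha+\beta$, the substitution $\eta=H\sin^2\phi$ gives
\be \label{D2}
\tau(H)=2\int_0^{\pi/2}f(H\sin^2\phi)\,d\phi,\qquad I(H)=4H\int_0^{\pi/2}f(H\sin^2\phi)\cos^2\phi\,d\phi .
\ee

\begin{lem}\label{L21}
For all $\eta>0$ one has $\sqrt{1+\eta/3}\le f(\eta)\le1+\eta/6+\eta^2/216$.
\end{lem}

\begin{proof}
We have $\alpha>1$, $\beta>0$, $\alpha'=-\alpha^2(\alpha-1)$ and $\beta'=-\beta^2(\beta+1)$. Put $y=(\alpha+\beta)^{-2}$, $d=\alpha-\beta$ and $j=3d-2$. Then $y$ is increasing, $0<y<1$, and $f^2=\eta/(2y)$. A direct computation gives
\be \label{E2}
2y'=1-\frac{4y}{3}+\frac{j^2y}{3},\qquad \frac43\,j'=d^2(2-d)-\frac jy .
\ee
As $\eta\to0$ we have $\alpha=(2\eta)^{-1/2}+1/3+o(1)$ and $\beta=(2\eta)^{-1/2}-1/3+o(1)$, so $y$ and $j$ tend to $0$. If $-1<j<0$ then $j'>0$. If $y<j<1$ then $d^2(2-d)<1$, and so $j'<0<y'$. It follows that $0\le j\le y$ for all $\eta$, whence
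\[
1-4y/3\ \le\ 2y'\ \le\ 1-4y/3+y^3/3\ \le\ (1-2y/3)^2 .
\]
Integrating the upper bound yields $y\le\eta/[2(1+\eta/3)]$, which is the lower bound on $f$. Integrating the lower bound yields $y\ge\frac34(1-e^{-s})$ with $s=2\eta/3$. Hence
\[
f^2\le\frac{s}{1-e^{-s}}\le1+\frac s2+\frac{s^2}{12}\le\Big(1+\frac\eta6+\frac{\eta^2}{216}\Big)^2. \qedhere
\]
\end{proof}

Next we prove the entropy identity. If $\bar v$ is a solution of (\ref{A2}) with parameter $\bar h$, we write $\bar U=2\bar h$ and define the weight
\be \label{F2}
\omega=\bar\rho^{\,-1/9}, \qquad\text{so that}\quad \omega'=-\tfrac29\,\bar v\,\omega .
\ee
Note that $\bar v$ has simple zeros at $0$ and $1$. If $v$ is admissible, then $z=v/\bar v$ is therefore smooth on $[0,1]$ and is bounded above and below by positive constants.

\begin{lem}\label{L22}
Let $(U,v)$ be an admissible solution of (\ref{B1}), and set
\[
K(t)=\int_0^1\omega\bar v^2\Big(\frac{z^2}2-\log z\Big)dx,\quad Q(t)=\int_0^1\omega\bar v^2(z^2-1)\,dx,\quad J(t)=\int_0^1\omega\bar v^2z_x^2\,dx .
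\]
Then
\be \label{G2}
\frac{dK}{dt}=(U-\bar U)\,Q-\frac58\,J-D,
\ee
where $D(t)\ge0$, and $D(t)=0$ only if $v(\cdot,t)=\bar v$.
\end{lem}

\begin{proof}
From (\ref{B1}) and (\ref{A2}) we have
\[
z_t=\bar v^{-2}(\bar v^2z_x)_x+(U-\bar U)z-2z\,[\bar v(z-1)]_x .
\]
We multiply by $\omega\bar v^2(z-1/z)$ and integrate. All boundary terms vanish because $\bar v$ does. By (\ref{F2}) the diffusion term contributes
\[
-\int_0^1\omega\bar v^2(1+z^{-2})z_x^2\,dx+\frac29\int_0^1\omega\bar v^3\,\frac{z^2-1}{z}\,z_x\,dx .
\]
For the convection term we use the identity
\[
\bar v^2(z^2-1)[\bar v(z-1)]_x=\tfrac13\big[\bar v^3(z+1)(z-1)^2\big]_x+\tfrac23\,\bar v^3(z-1)z_x ,
\]
which shows that it contributes
\[
-\frac4{27}\int_0^1\omega\bar v^4(z+1)(z-1)^2\,dx-\frac43\int_0^1\omega\bar v^3(z-1)z_x\,dx .
\]
Writing $Y=\bar v(z-1)$, we obtain (\ref{G2}) with
\[
D=\int_0^1\omega\bar v^2\Big[\Big(\frac38+\frac1{z^2}\Big)z_x^2+\frac{10z-2}{9z}\,z_xY+\frac4{27}(z+1)Y^2\Big]dx .
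\]
The quadratic form in $(z_x,Y)$ is positive definite for every $z>0$, since
\[
\frac38+\frac1{z^2}-\frac{(5z-1)^2}{12z^2(z+1)}=\frac{z(3z-7)^2+z^2-5z+22}{24z^2(z+1)}>0. \qedhere
\]
\end{proof}

\begin{corollary}\label{C21}
The map $H\to h$ is an increasing bijection of $(0,\infty)$ onto $(\pi^2/2,\infty)$, so that (\ref{A2}) has a unique solution $v_h$ for each $h>\pi^2/2$. Furthermore $v_h$ is the only admissible solution of (\ref{B1}) with $U\equiv2h$.
\end{corollary}

\begin{proof}
Let $\bar v$ solve (\ref{A2}) and let $v$ be admissible with $U\equiv\bar U$. By (\ref{G2}) the function $K$ is bounded and non-increasing. It is therefore constant along any limit of time translates of $v$ as $t\to\pm\infty$, and such a limit must equal $\bar v$. Hence $K$ has the same limit at $\pm\infty$. It follows that $K$ is constant and $v=\bar v$.

In particular the continuous map $H\to h$ is injective. By (\ref{D2}) and Lemma \ref{L21} we have $\tau\to\pi$ as $H\to0$ and $\tau\to\infty$ as $H\to\infty$.
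\end{proof}

We normalize these solutions by setting
\[
w_h=v_h/h,\qquad \Gamma(h)=\int_0^1w_h(x)^2\,dx .
\]
Then $w=w_h$ satisfies $w''+2hw(1-w')=0$, and $\rho=1-w'$. The linearization of this equation is the operator
\be \label{H2}
\mathcal Ly=y''-2hwy'+2h\rho y=\rho\,(y'/\rho)'+2h\rho y .
\ee

\begin{lem}\label{L23}
The Dirichlet eigenvalues of $\mathcal L$ are negative. The function $\Gamma$ is $C^1$ and satisfies $0\le\Gamma'(h)\le9/(2h^2)$.
\end{lem}

\begin{proof}
Let $\varphi=w\rho^{1/3}$. Using $\rho'=2hw\rho$ one finds that $\mathcal L\varphi=-\frac89h^2w^2\varphi$. If $y$ is smooth and vanishes at $0$ and $1$, an integration by parts then gives
\be \label{I2}
-\int_0^1\frac{y\,\mathcal Ly}{\rho}\,dx=\int_0^1\frac{\varphi^2[(y/\varphi)']^2}{\rho}\,dx+\frac{8h^2}9\int_0^1\frac{w^2y^2}{\rho}\,dx .
\ee
This proves the first assertion. By the implicit function theorem $w_h$ is $C^1$ in $h$, and $y=\partial w_h/\partial h$ satisfies $\mathcal Ly=-2w\rho$. For this $y$ the left side of (\ref{I2}) equals $2\int wy=\Gamma'(h)$, which is therefore non-negative. Since $\int\rho=1$, the Schwarz inequality and (\ref{I2}) imply that
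\[
\Gamma'(h)^2\le4\int_0^1\frac{w^2y^2}\rho\,dx\le\frac9{2h^2}\,\Gamma'(h). \qedhere
\]
\end{proof}

It follows that $2h+h^2\Gamma(h)$ increases strictly from $\pi^2$ to $\infty$ on the interval $h>\pi^2/2$. For $p>\pi^2$ the system (\ref{B1}), (\ref{C1}) thus has a unique positive time independent solution $(\bar U,\bar v)=(2\bar h,v_{\bar h})$, determined by
\be \label{J2}
2\bar h+\bar h^2\Gamma(\bar h)=p .
\ee
Taking $p=R/k^2$ we obtain the solutions of $\S1$, namely $U_k=k^2\bar U$, $v_k^+(x)=k\bar v(kx)$ and $v_k^-(x)=v_k^+(x+1/k)$.

We shall need two numerical facts about this family.

\begin{corollary}\label{C22}
(a) If $h\ge7.8$ then $h\Gamma(h)>5/4$.

(b) If $2h+h^2\Gamma(h)\le36$ then $H<5.1$ and $h\ge\frac{\pi^2}2(1+H/16)^2$.
\end{corollary}

\begin{proof}
We have $\sqrt{1+\eta/3}\ge1+\eta/8$ for $\eta\le16/3$. Hence (\ref{D2}) and Lemma \ref{L21} imply for $H\le16/3$ that
\[
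\pi\Big(1+\frac H{16}\Big)\le\tau\le\pi\Big(1+\frac H{12}+\frac{H^2}{576}\Big),\qquad I\ge\pi H\Big(1+\frac H{32}\Big).
\]
At $H=2.9$ this gives $\tau\le1.2563\,\pi$ and $I\ge3.162\,\pi$. From (\ref{C2}) we then have $h<7.8$ and $h\Gamma(h)=I/(2\tau)>5/4$. Since $h\Gamma(h)$ is increasing, (a) follows.

At $H=5.1$ we obtain $\tau\ge1.318\,\pi$ and $I\ge5.912\,\pi$, whence $2h+h^2\Gamma(h)=\tau^2+\tau I/4>36.3$. Now (b) follows by monotonicity and the lower bound on $\tau$.
\end{proof}

\section{Global Stability for large $p$}

Throughout this section and the next, $(U,v)$ is an admissible solution of (\ref{B1}), (\ref{C1}) with $0<\ve\le1$ and $p>\pi^2$. Since $U$ is bounded on $\R$ and $U'\le\ve(p-U)$, we have $U\le p$.

\begin{lem}\label{L31}
There is a solution $h(\cdot)$ to the equation
\be \label{A3}
h'=Uh-2h^2, \qquad t\in\R,
\ee
such that $\pi\delta\le h(t)\le p/2$ and $v_x(x,t)\le h(t)$ for all $x,t$.
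\end{lem}

\begin{proof}
The function $q=v_x$ satisfies $q_t+2vq_x=q_{xx}+Uq-2q^2$ on the circle. For $t>t_0$ define $h_{t_0}(t)$ by
\[
\frac1{h_{t_0}(t)}=2\int_{t_0}^t\exp\Big[-\int_s^tU(s')\,ds'\Big]ds .
\]
This solves (\ref{A3}) and tends to $+\infty$ as $t\downarrow t_0$, so the maximum principle gives $v_x\le h_{t_0}$. In particular $h_{t_0}(t)\ge v_x(0,t)\ge\pi\delta$. We take $h$ to be the decreasing limit of $h_{t_0}$ as $t_0\to-\infty$. The bound $h\le p/2$ follows from $U\le p$.
\end{proof}

We now set $w=v/h$ and $W(t)=\int_0^1w(x,t)^2\,dx$. Then
\be \label{B3}
w_t=w_{xx}+2h(t)\,w(1-w_x),\qquad w_x\le1 .
\ee
Hence $0\le w\le x$ and $0<W\le1/3$. In the variables $h$ and $Z=U-h$, the equations (\ref{A3}), (\ref{C1}) become
\be \label{C3}
h'=h(Z-h),\qquad Z'=\ve\,[\,p-Z-h-h^2W\,]-h(Z-h).
\ee
For a linear profile $W\equiv1/3$, and (\ref{C3}) is a closed two dimensional system. In general we treat $W$ as a given function, and write
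\[
m=\inf_\R Z,\qquad M=\sup_\R Z,\qquad W_-=\inf_\R W,\qquad W_+=\sup_\R W .
\]

\begin{lem}\label{L32}
One has $m\le h(t)\le M$ for all $t$, and
\be \label{D3}
m\ge3,\qquad p\le2m+m^2W_+ .
\ee
Consequently $m\ge\sqrt{9+3p}-3$ and $U(t)\ge2m$. If $p\ge36$ then also
\be \label{E3}
2M+M^2W_-\le p .
\ee
\end{lem}

\begin{proof}
A bounded $C^1$ function on $\R$ approaches its infimum along a sequence on which its derivative tends to $0$, and the same holds for its supremum. Applying this to $h$, which is bounded away from $0$, we see from (\ref{C3}) that $m\le h\le M$.

Next we apply it to the infimum of $Z$, passing to a subsequence on which $h(t)$ tends to a limit $a>0$. Since $a\ge m$ and $\ve\le1$, we conclude from (\ref{C3}) that
\[
p\ \le\ m+a+a^2W_+-a(a-m)\ =\ m+(1+m)a-(1-W_+)a^2 .
\]
If $m<3$ the right side is at most $3+4a-2a^2/3\le9$, which contradicts $p>\pi^2$. Thus $m\ge3$. The right side is then a decreasing function of $a\ge m$, because $1+m-4m/3\le0$. This proves (\ref{D3}). The two consequences follow from $W_+\le1/3$ and $U=Z+h$.

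In the same way the supremum of $Z$ provides a number $a\in[m,M]$ such that
\be \label{F3}
p\ \ge\ M+a+a^2W_-+a(M-a).
\ee
Let $b>0$ be defined by $2b+b^2W_-=p$, and suppose that $M>b$. If $a\ge b$ then the right side of (\ref{F3}) exceeds $p$, which is impossible. If $a<b$ then it exceeds
\[
b+a+a^2W_-+a(b-a)=p+(b-a)\,[\,a-1-(a+b)W_-\,].
\]
Now (\ref{D3}) implies $bW_-\le\sqrt{p/3}\le m/3+1$, so the expression in square brackets is at least $m/3-2$. This is positive when $p\ge36$, since then $m\ge\sqrt{117}-3>7.8$. We again have a contradiction, and (\ref{E3}) follows.
\end{proof}

\begin{proposition}\label{P31}
If $p\ge36$ then $(U,v)=(\bar U,\bar v)$.
\end{proposition}

\begin{proof}
We have $m>7.8>\pi^2/2$. We first show that
\be \label{G3}
w_m(x)\le w(x,t)\le w_M(x),\qquad 0\le x\le1,\ t\in\R .
\ee
Let $\tilde w$ be the solution for $t\ge t_0$ of the equation $\tilde w_t=\tilde w_{xx}+2M\tilde w(1-\tilde w_x)$, with Dirichlet conditions and $\tilde w(\cdot,t_0)=w(\cdot,t_0)$. Since $w(1-w_x)\ge0$ and $h\le M$, we see from (\ref{B3}) that $w$ is a subsolution of this equation. The function $x$ is a supersolution, so $w\le\tilde w\le x$. Letting $t_0\to-\infty$ along a subsequence and using parabolic regularity, we obtain a solution $\tilde w\ge w$ defined for all $t\in\R$. The function $M\tilde w$ is an admissible solution of (\ref{B1}) with $U\equiv2M$. Hence $\tilde w=w_M$ by Corollary \ref{C21}.

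The lower bound in (\ref{G3}) is proved in the same way with $m$ in place of $M$. In this case $w$ is a supersolution, and the limit is admissible because $\delta'\sin\pi x$ is a subsolution for small $\delta'>0$.

From (\ref{G3}) we have $W_-\ge\Gamma(m)$ and $W_+\le\Gamma(M)$. Subtracting (\ref{D3}) from (\ref{E3}) and using Lemma \ref{L23}, we find that
\[
2(M-m)\le m^2\Gamma(M)-M^2\Gamma(m)\le(M-m)\Big[\frac92-(M+m)\Gamma(m)\Big].
\]
By Corollary \ref{C22}(a) the expression in square brackets is less than $2$. Therefore $M=m$. It follows that $h\equiv m$, $U\equiv2m$ and $v=v_m$. Finally (\ref{C1}) shows that $m=\bar h$.
\end{proof}

\section{Global Stability for small $p$}

We now assume that $\pi^2<p\le36$. The function $p+6-2\sqrt{9+3p}$ is increasing in $p$, so Lemma \ref{L32} implies that
\be \label{A4}
p-U(t)\le42-2\sqrt{117}<20.4 .
\ee

The identity (\ref{G2}) involves the weighted energy $Q$, whereas the feedback in (\ref{C1}) is through $E$. To compare them we write $\bar E=\int\bar v^2$ and define
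\be \label{B4}
c=\frac1{\bar E}\int_0^1\omega\bar v^2\,dx,\qquad \chi(x)=\frac1{\bar v(x)^2}\int_0^x(\omega-c)\,\bar v^2\,dx' .
\ee
Since $\int\bar v^2\bar v'=0$ we have $\int\bar\rho\,\bar v^2=\bar E$, so $c\ge1$ by Jensen's inequality. Because $\omega$ is decreasing, $\chi$ is non-negative. It is continuous on $[0,1]$ and vanishes at both ends. An integration by parts gives
\be \label{C4}
c\,(E-\bar E)=Q+2\int_0^1\chi\,\bar v^2zz_x\,dx .
\ee

\begin{lem}\label{L41}
If $p\le36$ then $\chi^2\le0.03\,\omega$ on $[0,1]$.
\end{lem}

\begin{proof}
We omit the bars on $h$, $v$ and $\rho$. Corollary \ref{C22}(b) gives $H<5.1$. Then (\ref{B2}) implies $\rho<8.3$, whence $1/\omega<1.27$. Since $1.27\times0.81/34.32<0.03$, it is enough to prove that
\be \label{D4}
\max\chi\le\frac{0.9}{2\sqrt{8.58}} .
\ee
With $\zeta=v'/v=h(1-\rho)/v$ we have
\be \label{E4}
\chi'+2\zeta\chi=\omega-c,\qquad \chi''+2\zeta\chi'+2\zeta'\chi=-\tfrac29v\omega,\qquad -\zeta'=\zeta^2+2h\rho .
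\ee
We evaluate these equations at an interior maximum of $\chi$.

If $\rho\ge1$ at this point then $\omega\le1$. The second and third equations give $\chi\le v/(18h)\le\sqrt{H/h}\,/18<0.06$, and (\ref{D4}) holds.

Otherwise $\rho=e^{-s}$ with $s>0$, and the first equation gives $\chi\le(\omega-1)/(2\zeta)$. From (\ref{B2}) and Corollary \ref{C22}(b) we have
\[
\frac{v^2}{h^2}\le\frac{H+1-s}{(\pi^2/2)(1+H/16)^2}\le\frac{6.1-s}{8.58},
\]
because the middle expression increases with $H$ for $H\le5.1$. Hence $\chi\le S(s)/(2\sqrt{8.58})$, where
\[
S(s)=g(s)\sqrt{6.1-s},\qquad g(s)=\frac{e^{s/9}-1}{1-e^{-s}},\qquad 0<s<6.1 .
\]
It remains to check that $S<0.9$. The function $g$ is increasing, being the product of $(e^{s/9}-1)/s$ and $s/(1-e^{-s})$. Therefore $S\le g(2)\sqrt{6.1}<0.72$ for $s\le2$, and $S\le g(3)\sqrt{4.1}<0.85$ for $2\le s\le3$. The function $(e^{s/9}-1)\sqrt{6.1-s}$ is log-concave, and its logarithmic derivative is positive at $4.3$ and negative at $4.4$. For $s\ge3$ we thus have
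\[
S\le\frac{(e^{4.4/9}-1)\sqrt{1.8}}{1-e^{-3}}<0.9 . \qedhere
\]
\end{proof}

\begin{proposition}\label{P41}
If $\pi^2<p\le36$ then $(U,v)=(\bar U,\bar v)$.
\end{proposition}

\begin{proof}
Let $u=U-\bar U$. Since $p=\bar U+\bar E$, we have $u'=-\ve(u+E-\bar E)$. With $\lambda=0.048$ we define
\[
\Lambda(t)=K(t)+\frac1\ve\Big[\frac{c\,u^2}2+\frac{\lambda u^3}3\Big].
\]
It follows from (\ref{G2}) and (\ref{C4}) that
\be \label{F4}
\frac{d\Lambda}{dt}=-cu^2-\lambda u^2(U+E-p)-2u\int_0^1\chi\,\bar v^2zz_x\,dx-\frac58J-D .
\ee
By Lemma \ref{L41} and the Schwarz inequality,
\[
\Big|2u\int_0^1\chi\,\bar v^2zz_x\,dx\Big|\le2|u|\sqrt{0.03\,EJ}\le\lambda u^2E+\frac58J .
\]
The term $\lambda u^2E$ cancels against the contribution of the cubic term in $\Lambda$. Using (\ref{A4}) and $c\ge1$, we conclude that
\be \label{G4}
\frac{d\Lambda}{dt}\le-u^2\,[\,c-\lambda(p-U)\,]-D\le-\frac{u^2}{50}-D .
\ee
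Thus $\Lambda$ is bounded and non-increasing, and its derivative vanishes only at $(\bar U,\bar v)$. Every limit of time translates of the solution as $t\to\pm\infty$ is admissible and has constant $\Lambda$, so it equals $(\bar U,\bar v)$. Hence $\Lambda$ has the same limit at $\pm\infty$. It is therefore constant, and the result follows from (\ref{G4}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The solution $(\bar U,\bar v)$ is admissible, and by Propositions \ref{P31} and \ref{P41} there is no other.
\end{proof}

\section{Completion of the Proofs of Theorems \ref{T1} and \ref{T2}}

We return to an arbitrary solution $(U,v)$ of (\ref{A1}), (\ref{B1}), and denote its $\omega$-limit set by $\Omega$. This set is connected, and is compact in $\R\times C^n$ for every $n$. Each point of $\Omega$ lies on a solution $(U^*,v^*)$ which is defined for all $t\in\R$, remains in $\Omega$, and is a limit of time translates of $(U,v)$. If $v^*$ vanishes identically then $U^*\equiv R$, since $U^*$ is bounded.

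We shall use the following theorem of Angenent \cite{a}. Let $y\not\equiv0$ solve an equation $y_t=y_{xx}+b_1y_x+b_0y$ on the circle, for $t$ in an open interval, with smooth bounded coefficients. Then the number of zeros of $y(\cdot,t)$ is finite and non-increasing in $t$. It drops strictly across any time at which $y(\cdot,t)$ has a multiple zero.

\begin{lem}\label{L51}
Suppose $\Omega\ne\{(R,0)\}$. Then there is an integer $k\ge1$ with the following property. For every solution $(U^*,v^*)$ as above with $v^*\not\equiv0$, and every $t$, the zeros of $v^*(\cdot,t)$ are exactly the multiples of $1/k$. They are simple, and $v^*(\cdot,t)$ is odd about each of them.
\end{lem}

\begin{proof}
For any $\xi$ the function $-v(2\xi-x,t)$ satisfies the differential equation in (\ref{B1}), with the same $U(\cdot)$. Hence both $v$ and
\[
y_\xi(x,t)=v(x,t)+v(2\xi-x,t)
\]
solve linear equations to which Angenent's theorem applies. The same is true of their limits $v^*$ and $y_\xi^*$.

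Let $y$ be one of the functions $v$, $y_\xi$, and suppose that its limit $y^*$ is not identically zero. The number of zeros of $y(\cdot,t)$ equals a constant $N$ for large $t$. By $C^1$ convergence, $y^*(\cdot,t)$ has exactly $N$ zeros whenever all of its zeros are simple, which is the case outside a discrete set of times. The number of zeros of $y^*$ therefore never drops. So $y^*(\cdot,t)$ has $N$ zeros for all $t$, and they are all simple.

Taking $y=v$, we see that $v^*(\cdot,t)$ has $N=2k$ simple zeros on $\R/2\Z$, where $k$ depends only on the original solution. If $v^*(\xi,t_0)=0$ then $y_\xi^*(\cdot,t_0)$ has a multiple zero at $x=\xi$, and so $y_\xi^*\equiv0$. Thus $v^*$ is odd about each of its zeros, and they are consequently equally spaced. Since $0$ is one of them, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $\Omega\ne\{(R,0)\}$. Let $k$ and $(U^*,v^*)$ be as in Lemma \ref{L51}, and choose $x_0\in\{0,1/k\}$ so that $v^*>0$ on $(x_0,x_0+1/k)$. Then
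\be \label{A5}
\tilde U(t)=k^{-2}U^*(t/k^2),\qquad \tilde v(x,t)=k^{-1}v^*(x_0+x/k,\ t/k^2)
\ee
is a bounded positive solution of (\ref{B1}), (\ref{C1}) for $t\in\R$, with $\ve=1/k^2$ and $p=R/k^2$.

We first show that $p>\pi^2$. Let $\tilde E=\int\tilde v^2$. We have $\tilde U\le p$ and $\tilde E'\le2(\tilde U-\pi^2)\tilde E$. If $p\le\pi^2$ then $\tilde E(t)\ge\tilde E(0)>0$ for $t\le0$, and so (\ref{C1}) gives $\tilde U(t)\le p-\tilde E(0)$ for $t\le0$. This forces $\tilde E$ to grow exponentially as $t\to-\infty$, which is a contradiction.

Next we show that $(R,0)\notin\Omega$. Along any solution the quantity $A=\int_0^1v\sin k\pi x\,dx$ satisfies
\[
A'=(U-k^2\pi^2)A+k\pi\int_0^1v^2\cos k\pi x\,dx ,
\]
so that $A'$ is a continuous function of the state. At a point of $\Omega$ the function $v\sin k\pi x$ has one sign, and $|v|\le\|v_x\|_\infty|\sin k\pi x|/(2k)$. Hence on $\Omega$ we have
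\be \label{B5}
AA'\ge\Big[U-k^2\pi^2-\frac\pi2\|v_x\|_\infty\Big]A^2 ,
\ee
and $A$ can vanish only at $(R,0)$. Suppose that $(R,0)\in\Omega$. By compactness and the inequality $R>k^2\pi^2$, we can choose $\sigma$ with $0<\sigma<\max_\Omega|A|$ such that $AA'>0$ on $\Omega\cap\{|A|=\sigma\}$. On the other hand, along the original solution $|A|$ passes from above $\sigma$ to below $\sigma$ at arbitrarily large times. There are then times $t_n\to\infty$ at which $|A|=\sigma$ and $AA'\le0$. A limit point of the corresponding states gives a contradiction.

Thus $\Omega$ is a compact subset of $\R\times C^1$, in which every $v$ has simple zeros at the multiples of $1/k$ and no other zeros. It follows that $|v|\ge\delta|\sin k\pi x|$ on $\Omega$ for some $\delta>0$, and so the solution (\ref{A5}) is admissible. By Theorem \ref{T3} every point of $\Omega$ is one of the two states $(U_k,v_k^\pm)$. Since $\Omega$ is connected, it consists of a single point.
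\end{proof}

\begin{lem}\label{L52}
If $k\ge2$ and $k^2\pi^2<R$, then the linearization of (\ref{A1}), (\ref{B1}) at $(U_k,v_k^\pm)$ has a positive eigenvalue.
\end{lem}

\begin{proof}
Write $V=v_k^\pm$ and $\mathcal Ay=y''-2(Vy)'+U_ky$. Then $\mathcal AV'=0$, and $V'$ has at least two zeros in $(0,1)$. Hence the principal Dirichlet eigenvalue $\mu$ of $\mathcal A$ on $(0,1)$ is positive. We extend its eigenfunction $\varphi$ to an odd $2$-periodic function, and set
\[
\psi(x)=\frac1k\sum_{j=0}^{k-1}\varphi(x+2j/k).
\]
Then $\mathcal A\psi=\mu\psi$. The function $\psi$ is odd and has period $2/k$, so it vanishes at the multiples of $1/k$. On a cell where $V>0$ the operator $\mathcal A$ is a rescaling of (\ref{H2}), and by Lemma \ref{L23} it has only negative Dirichlet eigenvalues there. We conclude that $\psi\equiv0$.

Since $V$ has period $2/k$, it follows that $2\int_0^1V\varphi=\int_0^2V\varphi=\int_0^2V\psi=0$. The perturbation $(0,\varphi)$ therefore does not affect the linearization of (\ref{A1}), and it is an eigenvector of the linearized system with eigenvalue $\mu$.
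\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $v(\cdot,0)\ge0$ is not identically zero then $v>0$ in $(0,1)$ for $t>0$. By Theorem \ref{T1} the limit is $(R,0)$ or $(U_1,v_1^+)$. The inequality (\ref{B5}) with $k=1$ holds along this solution, so convergence to $(R,0)$ would imply that $A$ grows exponentially. Hence the limit is $(U_1,v_1^+)$. The case of non-positive data follows from the symmetry $v(x)\to-v(1-x)$.

A solution which converges in $C^1$ to $(U_1,v_1^\pm)$ has at some positive time no interior zeros, and simple zeros at the boundary. This property persists under small changes of the initial data. By what we have just proved, the two basins of attraction are therefore open.

Each of the finitely many other possible limits is linearly unstable. For $(R,0)$ the eigenvalue is $R-\pi^2$, and for the rest we use Lemma \ref{L52}. We now apply two standard facts about semilinear parabolic equations \cite{h} to the time one map $\Phi$ of the system, which is $C^1$ on $X$. First, near a linearly unstable equilibrium there is a closed piece $\mathcal M$ of a $C^1$ submanifold of positive codimension, the center-stable manifold, which contains every point whose forward iterates all remain sufficiently close to the equilibrium. Second, the derivative of $\Phi^n$ at any point has dense range, by backward uniqueness for the adjoint linear system. It follows that the closed sets $\Phi^{-n}(\mathcal M)$ have empty interior. By Theorem \ref{T1} the complement of the two basins is contained in a countable union of such sets. The Baire category theorem then shows that the union of the two basins is dense.
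\end{proof}

\end{document}
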